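\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Sharp asymptotics of the H\"older exponent for signed solutions of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best interior H\"older exponent $\alpha_*(m,N)$ of the bounded solutions, of arbitrary sign, of
\[
u_t=\Delta(|u|^{m-1}u)
\]
in dimension $N\geq2$. We prove that, as $m\to\infty$,
\[
\alpha_*\sim\frac{4}{\Gamma(N/2)}\Big(\frac{N-2}{4m}\Big)^{N/2}\quad\text{if }N\geq3,\qquad
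\alpha_*\sim\frac{2}{m\log m}\quad\text{if }N=2.
\]
For every $m>1$ we construct a self-similar focusing solution which changes sign and is strictly less regular than the Aronson--Graveleau solution. It attains the rate above. For $N\geq3$ and large $m$, the best exponent for signed solutions is smaller than the one for nonnegative solutions, by a factor which is asymptotically at least $2^{(N-2)/2}$.

\medskip
\textbf{A.M.S. Subject Classification} 35K65, 35B65, 35C06, 76S05
\end{abstract}
\tableofcontents

\section{Introduction}

This article concerns the locally bounded weak solutions of the porous medium equation
\begin{equation}
u_t=\Delta(|u|^{m-1}u)\label{pme}
\end{equation}
in an open cylinder of $\R^N\times\R$, where $m>1$ and $N\geq2$.

Let $\alpha_*=\alpha_*(m,N)$ be the supremum of the numbers $\alpha\in(0,1]$ such that every solution satisfies an estimate $|u(x,t)-u(y,t)|\leq C|x-y|^\alpha$ on each compact set. Let $\alpha_+\geq\alpha_*$ be the same quantity for the \textit{nonnegative} solutions. We address three questions. How large is $\alpha_*$? Which solutions are the least regular? Does a change of sign produce worse singularities than those already known?\medskip

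Let us review the earlier results. In dimension one, $u^{m-1}$ is Lipschitz continuous in $x$ when $u\geq0$, see \cite{Ar69}. In higher dimension, H\"older continuity was obtained in \cite{CF} for nonnegative solutions and by a local method in \cite{DF}; see \cite{DB} for the continuity and \cite{Li} for the H\"older continuity of signed solutions. Thus $\alpha_*>0$, but these proofs do not identify the exponent. Its determination for $N\geq2$ is a long-standing open problem; we refer to \cite{Va} for the general theory.

Two obstructions are classical. The stationary solution $\mathrm{sign}(x_1)|x_1|^{1/m}$ shows that $\alpha_*\leq1/m$. Moreover Aronson and Graveleau \cite{AG} found a nonnegative self-similar solution which fills a spherical hole at time $0$, with $u(x,0)=c|x|^{\alpha_{AG}}$ for a nonexplicit $\alpha_{AG}\in(0,1/(m-1))$. It describes radial hole filling \cite{AA}, and its dependence on $m$ is studied in \cite{AGV}, \cite{ABH}. Hence
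\begin{equation}
\alpha_*\leq\min\{1/m,\alpha_{AG}\}.\label{known}
\end{equation}

Here we find the exact behaviour of $\alpha_*$ for large $m$. For $\Lambda\in\{1,2\}$ we set
\begin{equation}
\begin{array}{lll}
\kappa_m=m^{1-N/2},& A(\Lambda)=\dfrac{2\Lambda}{\Gamma(N/2)}\Big(\dfrac{N-2}{2\Lambda}\Big)^{N/2},&\text{if }N\geq3,\\[3mm]
\kappa_m=1/\log m,& A(\Lambda)=2,&\text{if }N=2.
\end{array}\label{const}
\end{equation}

\begin{theorem}\label{main}
For any $N\geq2$,
\[
\lim_{m\to\infty}\frac{m\,\alpha_*(m,N)}{\kappa_m}=A(2).
\]
In particular $\alpha_*(m,2)\sim2/(m\log m)$ and $\alpha_*(m,3)\sim\pi^{-1/2}m^{-3/2}$.
\end{theorem}

The proof has to overcome three obstacles.\medskip

1) The gain of oscillation from one scale to the next tends to $0$ as $m\to\infty$, and it must be computed with its exact constant. De Giorgi's method alone does not provide this constant.\medskip

2) Two lengths are involved, the size of the hole and the much larger diffusion length. The hole may have any shape, and the Aronson--B\'enilan inequality is not available for signed solutions.\medskip

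3) Neither of the two examples above is extremal. When $m$ is large, a hole filled with the negative phase needs twice as much mass to be closed as an empty one. This is the meaning of the parameter $\Lambda$.\medskip

Section \ref{s2} contains the basic tools and a lower bound for the mass of a hole. In Section \ref{s3} we prove the regularity estimate. After rescaling, the distance of $|u|^{m-1}u$ to its upper bound converges to a supercaloric function, and the isocapacitary inequality bounds its Riesz measure from below.

\begin{theorem}\label{lower}
For any $N\geq2$,
\[
\liminf_{m\to\infty}\frac{m\,\alpha_*}{\kappa_m}\geq A(2),\qquad
\liminf_{m\to\infty}\frac{m\,\alpha_+}{\kappa_m}\geq A(1).
\]
\end{theorem}

In Section \ref{s4} we construct, for every $m>1$, a solution in which a negative ball disappears inside a positive region.

\begin{theorem}\label{focus}
Let $m>1$ and $N\geq2$. There exist $\alpha_\sharp\in(0,\alpha_{AG})$ and an increasing function $F\in C([0,\infty))$, with
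\[
F(0)=-1,\qquad\lim_{y\to\infty}y^{-\alpha_\sharp}F(y)=c\in(0,\infty),
\]
such that
\begin{equation}
U(x,t)=\tau^{\alpha_\sharp\beta}F(\tau^{-\beta}|x|),\qquad\tau=-\frac t\beta,\quad\beta=\frac1{2-(m-1)\alpha_\sharp},\label{ss}
\end{equation}
is a weak solution of (\ref{pme}) in $\R^N\times(-\infty,0)$. It converges locally uniformly to $c|x|^{\alpha_\sharp}$ as $t\to0$, and $\alpha_*\leq\alpha_\sharp$.
\end{theorem}

In Section \ref{s5} we estimate $\alpha_\sharp$ for large $m$. This completes the proof of Theorem \ref{main} and gives the following consequences.

\begin{corollary}\label{cor}
(i) For any $N\geq2$, $\alpha_\sharp/\alpha_*\to1$ as $m\to\infty$, and (\ref{known}) is strict for large $m$.

(ii) If $N\geq3$, then $\liminf_{m\to\infty}\alpha_+/\alpha_*\geq2^{(N-2)/2}$.
\end{corollary}

Our determination of $\alpha_*$ is asymptotic. We do not obtain its exact value for a given $m$, and we do not prove that $\alpha_*=\alpha_\sharp$ for large $m$.

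The picture of a quasi-stationary hole acting as a point source for the heat equation is familiar from the melting of ice balls, see \cite{HV}. Similarity solutions with changes of sign, and their phase planes, have been studied in \cite{Hu}, \cite{HKB}.

\section{Basic properties of the solutions}\label{s2}

We write $B_r=B(0,r)$ and $Q_r=B_r\times(-r^2,0]$. A solution ``in $Q_r$'' is a solution in a neighbourhood of $\overline{Q_r}$.

\subsection{Weak solutions and change of unknown}

\begin{definition}
A \textbf{weak solution} of (\ref{pme}) in $\Omega\times I$ is a locally bounded function $u\in C(I;L^2_{loc}(\Omega))$ such that $v=|u|^{m-1}u$ belongs to $L^2_{loc}(I;H^1_{loc}(\Omega))$ and (\ref{pme}) holds in the sense of distributions.
\end{definition}

Weak solutions are continuous, with an interior modulus of continuity which depends only on $m$, $N$ and $\sup|u|$, see \cite{DB}, \cite{Li}.

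In Sections \ref{s2} and \ref{s3} we assume $m\geq3$, we write $\kappa=\kappa_m<1$, and we change the unit of time so that the equation reads
\begin{equation}
m\,u_t=\Delta v,\qquad v=|u|^{m-1}u.\label{pm}
\end{equation}
Suppose that $|v|\leq1$. We take $\Lambda=2$ in general, and $\Lambda=1$ when only nonnegative solutions are considered. Then $z=1-v$ takes its values in $[0,\Lambda]$ and solves
\begin{equation}
\partial_tb(z)=\Delta z,\qquad b(z)=m(1-u)=\int_0^z|1-s|^{\frac1m-1}ds.\label{zeq}
\end{equation}
We will use the relations
\begin{equation}
b'\geq1\ \text{ on }[0,2],\qquad b'(s)\leq\frac1{1-s}\ \text{ on }[0,1),\qquad b(\Lambda)=\Lambda m.\label{bprop}
\end{equation}
For any Lipschitz function $g$, the chain rule of \cite{AL}, \cite{Ca} gives
\begin{equation}
\partial_t\int_0^zg(s)b'(s)\,ds=\mathrm{div}(g(z)\nabla z)-g'(z)|\nabla z|^2\label{chain}
\end{equation}
in the sense of distributions. Let $k\in(0,1/2]$. If we let $g$ approximate the indicator function of $\{s<k\}$, we find that $w=b(\min(z,k))$ is a nonnegative weak supersolution of a linear equation:
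\begin{equation}
w_t\geq\mathrm{div}(a\nabla w),\qquad a=1/b'(\min(z,k))\in[1-k,1].\label{super}
\end{equation}

\subsection{Linear estimates and capacity}

We use three classical facts.\medskip

\noindent(H) \textit{Weak Harnack inequality} \cite{Mo}, \cite{Tr}. Let $w\geq0$ be a continuous weak supersolution of $w_t=\mathrm{div}(a\nabla w)$ in $Q_1$, with $1/2\leq a\leq1$. If $0<\theta<1$, $p<1+2/N$, and $D$ is a compact subset of $B_1\times(-1,-\theta^2)$, then
\[
\|w\|_{L^p(D)}\leq C(N,p,\theta,D)\inf_{Q_\theta}w.
\]

\noindent(G) \textit{Green functions} \cite{Ar68}. Let $G_a$ be the Dirichlet Green function of this equation in $B_{1/2}$. Any $w$ as above satisfies
\[
w(x,t)\geq\int_{B_{1/2}}G_a(x,t;y,s)w(y,s)\,dy,\qquad x\in B_{1/2},\ s<t.
\]
If $a_n\to1$ uniformly, then $G_{a_n}$ converges locally uniformly in $\{s<t\}$ to the Green function $G$ of the heat equation, by the uniform Gaussian and H\"older bounds.\medskip

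\noindent(C) \textit{Isocapacitary inequality} \cite{PS}. If $f\in H_0^1(B_1)$ and $f\geq1$ on a set of measure $h$, then $\int|\nabla f|^2\geq\cC(h)$, where
\[
\cC(h)=N(N-2)|B_1|^{2/N}h^{1-2/N}\ \text{ if }N\geq3,\qquad\cC(h)=\frac{4\pi}{\log(\pi/h)}\ \text{ if }N=2.
\]

\subsection{The mass of a hole}

For $k\geq0$ we set
\[
\Psi_k(z)=\int_0^z(s-k)_+b'(s)\,ds.
\]
By (\ref{bprop}), $\frac12(z-k)_+^2\leq\Psi_k(z)\leq4m$ on $[0,2]$, and $\Psi_k(z)\leq(z-k)_+^2$ on $[0,1/2]$. The next lemma is of De Giorgi type, in the spirit of \cite{CE}. Its important feature is the dependence of the threshold on $m$.

\begin{lemma}\label{dg}
There exists $\nu_0=\nu_0(N)>0$ with the following property. If $z$ solves (\ref{zeq}) in $Q_r$, $0\leq z\leq2$, and
\[
\iint_{Q_r}\Psi_{1/4}(z)\leq\nu_0\,\kappa\,r^{N+2},
\]
then $z\leq3/8$ in $Q_{r/2}$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$. In this proof the constants depend only on $N$. First observe that for any $X\geq0$ and $0<h<|B_1|$,
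\begin{equation}
\min(\kappa X,4mh)\leq C(X^{1/N}+X)\,\cC(h).\label{minn}
\end{equation}
Indeed, if $N\geq3$ the left side is at most $(\kappa X)^{2/N}(4mh)^{1-2/N}=CX^{2/N}\cC(h)$. If $N=2$ and $h\geq m^{-2}$, then $\kappa\leq C\cC(h)$. If $N=2$ and $h<m^{-2}$, the left side is at most $2(Xmh)^{1/2}\leq2X^{1/2}h^{1/4}\leq CX^{1/2}\cC(h)$.

Let $k_j=3/8-2^{-j-3}$, $r_j=1/2+2^{-j-1}$, $w_j=(z-k_j)_+$, and
\[
X_j=\kappa^{-1}\iint_{Q_{r_j}}\Psi_{k_j}(z).
\]
Let $\zeta_j$ be a standard cutoff function, equal to $1$ on $Q_{r_{j+1}}$ and vanishing near the parabolic boundary of $Q_{r_j}$. Set $e_j(t)=\int|\nabla(w_j\zeta_j)|^2dx$. From (\ref{chain}) with $g=(s-k_j)_+$, and since $w_j^2\leq2\Psi_{k_j}(z)$,
\begin{equation}
\sup_t\int\Psi_{k_j}(z)\zeta_j^2\,dx+\int e_j(t)\,dt\leq C4^j\kappa X_j.\label{energy}
\end{equation}
We split the integral which defines $\kappa X_{j+1}$ into two parts. By the parabolic Sobolev inequality and (\ref{energy}), the set $\{z\leq1/2\}$ contributes at most
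\[
\iint_{Q_{r_{j+1}}}w_{j+1}^2\leq C^{j+1}\iint(w_j\zeta_j)^{2+4/N}\leq C^{j+1}(\kappa X_j)^{1+2/N}.
\]
Next let $h(t)=|\{z(\cdot,t)>1/2\}\cap B_{r_{j+1}}|$, for $t>-r_{j+1}^2$. On this set $w_j\zeta_j\geq1/8$, so that $\cC(h(t))\leq64e_j(t)$ by (C). The integral of $\Psi_{k_{j+1}}(z(\cdot,t))$ over the same set is at most $\min(C4^j\kappa X_j,4mh(t))$. If $X_j\leq1$, (\ref{minn}) bounds it by $C^{j+1}X_j^{1/N}e_j(t)$. Integrating in time and using (\ref{energy}) again, we obtain
\[
X_{j+1}\leq C^{j+1}X_j^{1+1/N}\qquad\text{whenever }X_j\leq1.
\]
Hence $X_j\to0$ if $X_0\leq\nu_0(N)$.
\end{proof}

\begin{lemma}\label{hole}
Let $z$ solve (\ref{zeq}) in $Q_1$, with $0\leq z\leq2$ and $z(0,0)\geq1/2$. Let $0<\rho\leq1/8$ and $\theta=\rho/(20N)$. Then there exists $t\in[-2\rho^2,-2\theta^2]$ such that
\[
\int_{B_\rho}\Psi_{1/4}(z(\cdot,t))\,dx\geq\nu_0\,\kappa\,\rho^N.
\]
\end{lemma}

\begin{proof}
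Suppose not, and let $t_1=-2\theta^2$. By Lemma \ref{dg} applied in $B_\rho\times(t_1-\rho^2,t_1]$, we have $z(\cdot,t_1)\leq3/8$ in $B_{\rho/2}$. The function
\[
\psi(x,t)=\frac38+\frac8{\rho^2}\big(|x|^2+2N(t-t_1)\big)
\]
satisfies $\psi_t=\Delta\psi>0$, and $\psi\geq z$ on the parabolic boundary of $B_{\rho/2}\times(t_1,0]$. We test (\ref{zeq}) with $(z-\psi)_+$ in this cylinder, using Steklov averages as in \cite{AL}. Since $b'\geq1$ on $[0,2]$,
\[
\frac d{dt}\int_{B_{\rho/2}}\Psi_\psi(z)\leq\int_{B_{\rho/2}}\Big(\Delta\psi\,(z-\psi)_+-\psi_t\,(b(z)-b(\psi))_+\Big)\leq0.
\]
Thus $z\leq\psi$. This gives $z(0,0)\leq3/8+32N\theta^2/\rho^2<1/2$, a contradiction.
\end{proof}

\section{Lower estimate of the exponent}\label{s3}

\subsection{Decay near a degenerate point}

The following proposition is the main step. Its proof is a concentration argument of the kind introduced in \cite{Lio}.

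\begin{proposition}\label{key}
Let $\varepsilon\in(0,1)$ and $\Lambda\in\{1,2\}$. There exist $\theta\in(0,1)$ and $m_0$, depending only on $N$ and $\varepsilon$, with the following property. Let $m\geq m_0$ and let $u$ solve (\ref{pm}) in $Q_1$, with $1-\Lambda\leq v\leq1$ and $|v(0,0)|\leq1/2$. Then
\[
\sup_{Q_\theta}|v|\leq1-K\kappa_m,\qquad K=(1-\varepsilon)A(\Lambda)\log\frac1\theta.
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/8)$ such that $(1-2\delta)^{N/2}\geq1-\varepsilon/2$. Let $\rho\leq1/8$, to be chosen at the end, and set $\theta=\rho/(20N)$ and $t_*=-2\rho^2$.

Assume that the conclusion fails for solutions $u_n$ with exponents $m_n\to\infty$. We write $\kappa_n=\kappa_{m_n}$. If $\Lambda=2$ we may replace $u_n$ by $-u_n$. Hence we can suppose that $z_n=1-v_n$ satisfies
\begin{equation}
z_n(P_n)\leq K\kappa_n\ \text{ for some }P_n\in Q_\theta,\qquad z_n(0,0)\geq1/2,\label{contra}
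\end{equation}
and that $P_n\to P\in\overline{Q_\theta}$. Subsequences are extracted without relabelling.\medskip

(i) \textit{The linear limit.} Let $p=1+1/N$ and $\mathcal{D}=B_1\times(-1,-\theta^2)$. We apply (H) to $b(\min(z_n,1/2))$, which lies between $z_n/4$ and $2z_n$. By (\ref{contra}), $z_n/\kappa_n$ is bounded in $L^p_{loc}(\mathcal{D})$. Thus it converges weakly in that space to some $Z\geq0$. Since $z_n\leq2$ and $1<p<2$, we also have
\begin{equation}
z_n^2/\kappa_n\to0\quad\text{in }L^1_{loc}(\mathcal{D}).\label{sq}
\end{equation}
In particular, on $[-1/2,-2\theta^2]$,
\begin{equation}
\epsilon_n(t):=\kappa_n^{-1}|\{z_n(\cdot,t)>\delta\}\cap B_{1/2}|\to0\quad\text{in }L^1\text{ and a.e.}\label{small}
\end{equation}

Let $\varphi$ be equal to $0$ on $[0,\delta]$, to $1$ on $[1-\delta,2]$, and affine in between. Set
\[
\Theta(z)=\int_0^z\varphi\,b',\qquad\Phi(z)=\int_0^z\varphi,\qquad
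\mu_n=\frac{\varphi'(z_n)|\nabla z_n|^2}{\kappa_n}=\frac{1-2\delta}{\kappa_n}|\nabla\varphi(z_n)|^2.
\]
By (\ref{chain}), equation (\ref{zeq}) splits into
\begin{align}
\partial_t\Theta(z_n)-\Delta\Phi(z_n)&=-\kappa_n\mu_n,\label{split1}\\
\partial_t(b-\Theta)(z_n)-\Delta(z_n-\Phi(z_n))&=\kappa_n\mu_n.\label{split2}
\end{align}
From (\ref{bprop}), $|(b-\Theta)(z)-z|+\Phi(z)\leq C(\delta)z^2$ on $[0,2]$, uniformly in $m$. We divide (\ref{split2}) by $\kappa_n$ and use (\ref{sq}). It follows that the nonnegative functions $\mu_n$ converge in the sense of distributions, hence weakly$^*$ as measures, to a Radon measure $\mu\geq0$, and
\begin{equation}
Z_t-\Delta Z=\mu\quad\text{in }\mathcal{D}.\label{Zeq}
\end{equation}

(ii) \textit{Lower bound of the measure.} We claim that for any compact interval $I\subset(-1/2,t_*)$,
\begin{equation}
\mu(\overline{B_\rho}\times I)\geq(1-2\delta)^{N/2}\,\frac{A(\Lambda)}2\,(4\pi)^{N/2}\int_I(t_*-s)^{N/2-1}ds.\label{mulow}
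\end{equation}
For small $\eta>0$ and $i=1,2$, take $\zeta_i\in C_c^\infty(B_{\rho+(i+1)\eta})$ with values in $[0,1]$ and equal to $1$ on $B_{\rho+i\eta}$. Define
\[
\sigma_n(s)=\kappa_n^{-1}\int\Theta(z_n(\cdot,s))\zeta_1\,dx,\qquad h_n(s)=|\{z_n(\cdot,s)\geq1-\delta\}\cap B_{\rho+2\eta}|.
\]
Since $\Psi_{1/4}\leq16\Theta$, Lemma \ref{hole} provides $t_n\in[t_*,-2\theta^2]$ such that $\sigma_n(t_n)\geq\nu:=\nu_0\rho^N/16$. We test (\ref{split1}) with $\zeta_1$ between $s$ and $t_n$. By (\ref{sq}), for every $s\in(-1/2,t_*)$,
\[
\liminf_n\sigma_n(s)\geq M(s):=\nu+\mu\big(\overline{B_\rho}\times(s,t_*)\big).
\]
By (\ref{bprop}), $\Theta(z)\leq\Lambda m$ on $[0,\Lambda]$ and $\Theta(z)\leq1/\delta$ on $[0,1-\delta]$. Therefore $\sigma_n\leq\Lambda m_nh_n/\kappa_n+\epsilon_n/\delta$, and (\ref{small}) yields
\begin{equation}
\liminf_n\frac{m_nh_n(s)}{\kappa_n}\geq\frac{M(s)}\Lambda\quad\text{for a.e. }s\in(-1/2,t_*).\label{vol}
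\end{equation}
On the other hand, we apply (C) to $\varphi(z_n)\zeta_2$ and use the identity $\int|\nabla(f\zeta)|^2=\int|\nabla f|^2\zeta^2-\int f^2\zeta\Delta\zeta$. This gives
\begin{equation}
\int\mu_n(\cdot,s)\zeta_2^2\,dx\geq(1-2\delta)\frac{\cC(h_n(s))}{\kappa_n}-C(\zeta_2)\,\epsilon_n(s).\label{capa}
\end{equation}

Suppose $N=2$. By (\ref{vol}), $h_n(s)\geq\nu/(4m_n\log m_n)$ for large $n$, so that $\liminf\cC(h_n(s))/\kappa_n\geq4\pi$. We integrate (\ref{capa}) over $I$, apply Fatou's lemma, and let $\eta\to0$. We get $\mu(\overline{B_\rho}\times I)\geq4\pi(1-2\delta)|I|$, which is (\ref{mulow}).

Suppose $N\geq3$. Then $\cC(h_n)/\kappa_n=\cC(m_nh_n/\kappa_n)$, and the same argument gives
\begin{equation}
\mu(\overline{B_\rho}\times I)\geq(1-2\delta)\int_I\cC(M(s)/\Lambda)\,ds.\label{ode}
\end{equation}
Hence $M(s)\geq\nu+(1-2\delta)\int_s^{t_*}\cC(M/\Lambda)$. The function
\[
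M_0(s)=\Lambda|B_1|\Big(\frac{2(N-2)(1-2\delta)(t_*-s)}\Lambda\Big)^{N/2}
\]
satisfies $M_0(s)=(1-2\delta)\int_s^{t_*}\cC(M_0/\Lambda)$. As $\nu>0$ and $\cC$ is increasing, $M\geq M_0$. We insert this bound in (\ref{ode}). Since $N|B_1|=2\pi^{N/2}/\Gamma(N/2)$, we have
\[
N(N-2)|B_1|\Big(\frac{2(N-2)}\Lambda\Big)^{N/2-1}=\frac{A(\Lambda)}2(4\pi)^{N/2},
\]
and (\ref{mulow}) follows.\medskip

(iii) \textit{Return to the points $P_n$.} Let $w_n=\kappa_n^{-1}b(\min(z_n,\sqrt{\kappa_n}))$. It satisfies (\ref{super}) with coefficients $a_n\to1$ uniformly. By (\ref{contra}), $\limsup w_n(P_n)\leq K$. Moreover, for large $n$,
\[
|w_n-z_n/\kappa_n|\leq2\sqrt{\kappa_n}\,(z_n/\kappa_n)+\kappa_n^{(p-1)/2}(z_n/\kappa_n)^p,
\]
which tends to $0$ in $L^1_{loc}(\mathcal{D})$. We apply (G) at $P_n$, average over $s\in(-3\theta^2,-2\theta^2)$, and pass to the limit:
\[
K\geq\frac1{\theta^2}\int_{-3\theta^2}^{-2\theta^2}\int_{B_{1/2}}G(P;y,s)Z(y,s)\,dy\,ds.
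\]
By (\ref{Zeq}) and the Riesz decomposition \cite{Wa}, the nonnegative function $Z$ dominates a.e. the Green potential of the restriction of $\mu$ to $\overline{B_\rho}\times(-1/2,t_*)$. Since $t_*<-3\theta^2$, the semigroup property implies
\begin{equation}
K\geq\iint_{\overline{B_\rho}\times(-1/2,t_*)}G(P;y,s)\,d\mu(y,s).\label{pot}
\end{equation}
When both space variables lie in $B_{1/4}$, $G$ differs from the heat kernel by at most $C(N)$, by the maximum principle. Thus, for $y\in\overline{B_\rho}$ and $\tau=t_*-s>0$,
\[
G(P;y,s)\geq\big(4\pi(\tau+2\rho^2)\big)^{-N/2}e^{-\rho^2/\tau}-C(N).
\]
We use the positive part of this bound in (\ref{pot}), together with (\ref{mulow}):
\begin{align*}
K&\geq\Big(1-\frac\varepsilon2\Big)\frac{A(\Lambda)}2\int_{\rho^2}^{1/4}\Big(\frac\tau{\tau+2\rho^2}\Big)^{N/2}e^{-\rho^2/\tau}\,\frac{d\tau}\tau-C(N)\\
&\geq\Big(1-\frac\varepsilon2\Big)A(\Lambda)\log\frac1\theta-C(N).
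\end{align*}
This contradicts the value of $K$ if $\rho=\rho(N,\varepsilon)$ has been chosen small enough.
\end{proof}

\subsection{The H\"older estimate}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $\varepsilon\in(0,1)$, and let $\theta$ and $K$ be given by Proposition \ref{key}. For large $m$ define $\lambda$, $r$ and $\alpha$ by
\[
\lambda=1-K\kappa_m,\qquad r=\theta\lambda^{1/2},\qquad r^\alpha=\lambda^{1/m}.
\]
Then $m\alpha/\kappa_m\to(1-\varepsilon)A(\Lambda)$ as $m\to\infty$. In particular $\alpha<1$ for large $m$. By translation and scaling, it is enough to prove that any solution of (\ref{pm}) in $Q_1$ with $1-\Lambda\leq v\leq1$ satisfies
\begin{equation}
|u(x,0)-u(0,0)|\leq C(m,N,\varepsilon)|x|^\alpha\qquad\text{in }B_1.\label{hold}
\end{equation}

The functions
\[
u_j(x,t)=\lambda^{-j/m}u\big(r^jx,\;r^{2j}\lambda^{-j(m-1)/m}t\big),\qquad v_j=|u_j|^{m-1}u_j,
\]
solve (\ref{pm}). Note that $r\leq\theta$ and $r^2\lambda^{-(m-1)/m}\leq\theta^2$. Hence, if $|v_j|\leq1$ in $Q_1$ and $|v_j(0,0)|\leq1/2$, Proposition \ref{key} shows that $|v_{j+1}|\leq1$ in $Q_1$.

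Let $j_0\leq\infty$ be the first index such that $|v_{j_0}(0,0)|>1/2$. For any finite $j\leq j_0$ we have $|u(x,0)|\leq r^{j\alpha}$ in $B_{r^j}$. This proves (\ref{hold}) for $|x|\geq r^{j_0}$, and for all $x$ if $j_0=\infty$.

Suppose that $j_0<\infty$. By the uniform modulus of continuity, $|v_{j_0}|\geq1/4$ in some $Q_{r_0}$ with $r_0=r_0(m,N)$. The equation is uniformly parabolic there, so the classical estimates give $|u_{j_0}(x,0)-u_{j_0}(0,0)|\leq C(m,N)|x|$ near $0$, and then in $B_1$ since $u_{j_0}$ is bounded by $1$. Scaling back, we get (\ref{hold}) for $|x|<r^{j_0}$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Focusing solutions with a change of sign}\label{s4}

In this section $m>1$ is arbitrary, and $0<\alpha<q_*:=2/(m-1)$. A function of the form (\ref{ss}), with $\alpha$ in place of $\alpha_\sharp$, solves (\ref{pme}) when
\begin{equation}
J'=y^{N-1}(yF'-\alpha F),\qquad J=y^{N-1}V',\quad V=|F|^{m-1}F,\label{prof}
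\end{equation}
with $J(0)=0$. In integrated form,
\begin{equation}
J(y)=y^NF(y)-(N+\alpha)I(y),\qquad I(y)=\int_0^ys^{N-1}F(s)\,ds.\label{int}
\end{equation}
These equations are invariant under the scaling $F\mapsto\ell^{-2/(m-1)}F(\ell\,\cdot)$. The result of \cite{AG} that we use reads as follows: for $\alpha=\alpha_{AG}$ there is a continuous solution $F_0$ of (\ref{int}) which vanishes on $[0,1]$, is increasing on $[1,\infty)$, and satisfies $y^{-\alpha_{AG}}F_0(y)\to c_0\in(0,\infty)$.

\subsection{The shooting problem}

Let $F=F_\alpha$ be the solution with $F(0)=-1$. Near $y=0$ it is obtained by a contraction argument in (\ref{int}), and $J\sim\alpha y^N/N$. As long as $F<0$ we have $J>0$, because at a first zero of $J$ equation (\ref{prof}) would give $J'>0$. Thus $F$ increases, and integration of (\ref{prof}) gives $V'\geq\alpha y|F|/N$. Equivalently,
\[
-(|F|^{m-1})'\geq2\gamma y,\qquad\gamma=\frac{(m-1)\alpha}{2mN}.
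\]
Hence $F$ reaches $0$ at a finite point $y_0$, and
\begin{equation}
|F(y)|^{m-1}\geq\gamma(y_0^2-y^2)\qquad\text{on }[0,y_0].\label{inner}
\end{equation}
By (\ref{int}), $V'(y_0)>0$. Near $y_0$ we take $V$ as the independent variable. Then $(y,I)$ solves a system whose right side is continuous in $V$ and smooth in $(y,I,\alpha)$. So $F$ has a unique continuation to positive values, which depends continuously on $\alpha$.

As long as $J>0$, integration of (\ref{prof}) also gives $V'\leq y(F+1+\alpha/N)$. Used on $[0,y_0]$, this shows that $y_0^2\geq2/(1+\alpha/N)$. Used where $F\geq1$, it shows that $F^{m-1}\leq1+(2+\alpha/N)y^2/2$. Therefore
\begin{equation}
F(y)^{m-1}\leq(2+\alpha)y^2\qquad\text{for }y\geq y_0,\label{Ybound}
\end{equation}
and the solution exists, as long as $J>0$. We define
\[
\cA=\{\alpha\in(0,q_*):J\text{ vanishes at some }y>0\}.
\]

\subsection{The phase plane}

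Where $F>0$, we set $Y=F^{m-1}/y^2$ and $q=yF'/F$. With a dot for the derivative in $s=\log y$, equation (\ref{prof}) becomes
\begin{equation}
\dot Y=(m-1)Y(q-q_*),\qquad\dot q=\frac{q-\alpha}{mY}-q(mq+N-2).\label{sys}
\end{equation}
The orbit of $F_\alpha$ starts from $(Y,q)=(0,+\infty)$. If $q\leq\alpha$ at some time, then $q$ and $Y$ decrease, and $q$ crosses $0$ in finite time. So $\alpha\in\cA$ if and only if $q<\alpha$ somewhere on the orbit. In particular $\cA$ is open. If $\alpha\notin\cA$, the orbit is global, with $q>\alpha$ and $Y\leq2+\alpha$.

System (\ref{sys}) has exactly one equilibrium $E=(Y_*,q_*)$ in $\{Y>0\}$, and its Jacobian determinant at $E$ is positive. The line $q=q_*$ is crossed downwards where $Y>Y_*$, and upwards where $Y<Y_*$.

We call an orbit \textit{focusing} if it starts from $(0,+\infty)$, stays in $\{q>\alpha\}$, crosses the line $q=q_*$ exactly once, and satisfies $Y\to0$ as $s\to\infty$. It then consists of an upper arc and a lower arc, which are graphs over an interval $(0,Y_a)$ with $Y_a>Y_*$.

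\begin{lemma}\label{orb}
Consider a global orbit of (\ref{sys}) which starts from $(0,+\infty)$, with $q>\alpha$ and $Y$ bounded.

(i) If it is not focusing, then $\liminf_{s\to\infty}Y>0$. If moreover it is the orbit of $F_\alpha$, then $\alpha$ does not belong to the closure of $\cA$.

(ii) If it is focusing, then $0<q-\alpha\leq CY$ on its lower arc, and $y^{-\alpha}F(y)$ has a finite positive limit.
\end{lemma}

\begin{proof}
(i) Suppose first that the orbit crosses $q=q_*$ at least twice, downwards at $Y_a$ and then upwards at $Y_b<Y_a$. Consider the compact region bounded by the first two arcs of the orbit over $[Y_b,Y_a]$ and by a segment of $\{Y=Y_b,\ q\geq q_*\}$. It is forward invariant, because $\dot Y\geq0$ on the segment, and it lies in $\{Y\geq Y_b,\ q>\alpha\}$. The two crossings are transversal. Hence, in the case of $F_\alpha$, the same configuration occurs for all nearby parameters, which are therefore not in $\cA$.

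Otherwise $Y$ is eventually monotone. Its limit is positive, since the orbit is not focusing. Then $q$ is bounded for large $s$ by (\ref{sys}), and the orbit converges to $E$. It does not spiral around $E$, so the eigenvalues at $E$ are real. Their product is positive and $E$ attracts an orbit, so both are negative. Thus $E$ is a sink. In the case of $F_\alpha$, the orbits with nearby parameters converge to the corresponding sink and stay in $\{q>\alpha\}$.

(ii) Let $C_0=q_*(mq_*+N-2)$. Suppose that $(q-\alpha)/(mY)\geq C_0+1$ at some point of the lower arc. From then on $\dot q\geq1$ and this quotient increases, until $q$ reaches $q_*$, which is excluded. So $q-\alpha\leq m(C_0+1)Y$. It follows that $q\to\alpha$ and that $Y$ decays exponentially in $s$. Hence $q-\alpha=\frac d{ds}\log(y^{-\alpha}F)$ is integrable at $+\infty$.
\end{proof}

\begin{lemma}\label{smallalpha}
The set $\cA$ does not contain arbitrarily small values of $\alpha$.
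\end{lemma}

\begin{proof}
Let $\alpha\in\cA$ with $\alpha<q_*/2$. There is an interval $[s_0,s_1]$ on which $\alpha\leq q\leq q_*/2$, with $q(s_0)=q_*/2$ and $q(s_1)=\alpha$. Set $C_1=mq_*+N-2$. By (\ref{Ybound}) and (\ref{sys}), on this interval
\[
Y\leq(2+q_*)e^{-(s-s_0)},\qquad q\geq\tfrac12q_*e^{-C_1(s-s_0)}.
\]
Choose $S=S(m,N)>0$ such that $2mC_1(2+q_*)e^{-S}<1$, and suppose that $4\alpha<q_*e^{-C_1S}$. Then $s_1>s_0+S$ and $q(s_0+S)>2\alpha$. On $[s_0+S,s_1]$ we have $\dot q\geq q/(2mY)-C_1q>0$ whenever $q\geq2\alpha$. This contradicts $q(s_1)=\alpha$.
\end{proof}

\begin{lemma}\label{compAG}
There holds $\alpha_{AG}\in\cA$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_{AG}$. Since $F_0$ is increasing, (\ref{int}) gives $J/F_0\to1$ as $y\downarrow1$. So the orbit of $F_0$ starts from $(0,+\infty)$. It stays in $\{q>\alpha\}$, because $q$ never becomes negative, and $Y\to0$ as $s\to\infty$. By Lemma \ref{orb}(i) it is focusing. Denote its upper and lower arcs by $q_1(Y)$ and $q_2(Y)$, $0<Y<Y_a$. The point $E$ lies between them.

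Suppose that $\alpha\notin\cA$. Along any orbit,
\[
m\,q\,Y^{m/(m-1)}=y^{-(m+1)/(m-1)}V'(y).
\]
At the starting point this quantity tends to $0$ for $F_0$, and to a positive number for $F_\alpha$. So the orbit of $F_\alpha$ starts above $q_1$. Distinct orbits do not meet, hence it remains outside the region enclosed by $q_1$ and $q_2$. In particular it cannot converge to $E$ or cross $q=q_*$ upwards. By the proof of Lemma \ref{orb}(i) it is focusing, and its lower arc $\tilde q(Y)$ satisfies $\tilde q<q_2$.

Both lower arcs solve $dq/dY=g(Y,q)$, where
\[
g(Y,q)=\frac{(q-\alpha)/(mY)-q(mq+N-2)}{(m-1)Y(q-q_*)}.
\]
In the region $0\leq q-\alpha\leq CY$ the numerator is bounded, so that $\partial_qg<0$ for small $Y$. Therefore the positive function $q_2-\tilde q$ increases as $Y\downarrow0$. This is impossible, since both arcs tend to $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{focus}]
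Define
\begin{equation}
\alpha_\sharp=\inf\cA.\label{sharp}
\end{equation}
Since $\cA$ is open, Lemmas \ref{smallalpha} and \ref{compAG} show that $0<\alpha_\sharp<\alpha_{AG}$ and $\alpha_\sharp\notin\cA$. Thus $F=F_{\alpha_\sharp}$ is global and increasing. By Lemma \ref{orb} its orbit is focusing and $y^{-\alpha_\sharp}F(y)\to c\in(0,\infty)$. As $V\in C^1$ and (\ref{int}) holds, the function $U$ in (\ref{ss}) is a weak solution for $t<0$. It tends locally uniformly to $c|x|^{\alpha_\sharp}$ as $t\to0$.

We extend $U$ to $B_1\times[0,1)$ by the bounded solution of the Dirichlet problem with initial data $c|x|^{\alpha_\sharp}$ and boundary value $c$, see \cite{Va}. Since $U$ is bounded, the local energy estimate holds up to $t=0$. We thus obtain a weak solution in $B_1\times(-1,1)$ which equals $c|x|^{\alpha_\sharp}$ at $t=0$. Hence $\alpha_*\leq\alpha_\sharp$.
\end{proof}

\section{The focusing exponent for large $m$}\label{s5}

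\begin{proposition}\label{upper}
For any $N\geq2$, $\limsup_{m\to\infty}m\,\alpha_\sharp/\kappa_m\leq A(2)$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ and $\alpha=(1+\varepsilon)A(2)\kappa_m/m$. In view of (\ref{sharp}), it is enough to show that $\alpha\in\cA$ for large $m$. Suppose that $\alpha\notin\cA$ along a sequence $m\to\infty$. Then $J>0$ and $F$ is increasing on $(0,\infty)$. We rescale $F$ so that its zero is at $y=1$. This preserves (\ref{Ybound}).\medskip

(i) \textit{The negative ball.} For large $m$ we had $y_0\geq1$ before rescaling. By (\ref{inner}),
\[
\gamma(1-y^2)\leq|F(y)|^{m-1}\leq1\qquad\text{on }[0,1].
\]
Since $\gamma^{1/(m-1)}\to1$, $F$ converges boundedly to $-1$ on $[0,1)$. Then (\ref{int}) gives $J(1)\to1$.\medskip

(ii) \textit{The quasi-stationary region.} Let $R=\sqrt m/\log m$, so that $\alpha R^N\to0$ and $R^2/m\to0$. By (\ref{Ybound}), $F\leq1+o(1)$ on $[1,R]$. As $J'\geq-\alpha y^{N-1}F$, we get
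\begin{equation}
J(y_2)\geq J(y_1)-o(1)\qquad\text{uniformly for }1\leq y_1\leq y_2\leq R.\label{almost}
\end{equation}
Taking $y_1=1$, we see that $\liminf V(y)>0$ for each fixed $y>1$. Hence $F(y)\to1$ for each $y>1$, and $F(R)\to1$. From (\ref{int}),
\[
J(y)\to y^N-N\Big(-\frac1N+\frac{y^N-1}N\Big)=2\qquad\text{for each }y>1.
\]
By (\ref{almost}), $V'\geq(2-o(1))y^{1-N}$ on $[1+\eta,R]$ for any $\eta>0$. So $d:=F(R)^{m-1}=V(R)/F(R)$ satisfies
\begin{equation}
d\geq\frac{2-o(1)}{N-2}\ \text{ if }N\geq3,\qquad d\geq(1-o(1))\log m\ \text{ if }N=2.\label{dlow}
\end{equation}
For $y>1$, equation (\ref{prof}) can be written
\begin{equation}
J'=\frac{yJ}{mF^{m-1}}-\alpha y^{N-1}F.\label{lin}
\end{equation}
On $[2,R]$ the function $F^{m-1}$ is bounded below by a positive constant independent of $m$. Therefore
\begin{equation}
J(R)\leq J(2)e^{CR^2/m}=2+o(1).\label{Jup}
\end{equation}

(iii) \textit{The diffusive region.} Since $J>0$ and $F$ is increasing, (\ref{lin}) implies
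\[
\big(Je^{-y^2/(2md)}\big)'\leq-\alpha F(R)\,y^{N-1}e^{-y^2/(2md)}\qquad\text{for }y\geq R.
\]
We integrate from $R$ to $\infty$, using $J>0$ and $R^2/(md)\to0$:
\[
J(R)\geq(1-o(1))\,\frac\alpha2\,\Gamma(N/2)\,(2md)^{N/2}.
\]
With (\ref{dlow}) and (\ref{Jup}), this yields
\[
\alpha\leq\frac{4+o(1)}{\Gamma(N/2)\,(2md)^{N/2}}\leq(1+o(1))\,\frac{A(2)\kappa_m}m,
\]
which contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Theorems \ref{lower} and \ref{focus} and Proposition \ref{upper},
\[
A(2)\leq\liminf_{m\to\infty}\frac{m\,\alpha_*}{\kappa_m},\qquad\alpha_*\leq\alpha_\sharp,\qquad\limsup_{m\to\infty}\frac{m\,\alpha_\sharp}{\kappa_m}\leq A(2).
\]
This proves Theorem \ref{main} and shows that $\alpha_\sharp/\alpha_*\to1$. Since $m\alpha_*\to0$ and $\alpha_*\leq\alpha_\sharp<\alpha_{AG}$, inequality (\ref{known}) is strict for large $m$. Finally, for $N\geq3$, Theorems \ref{main} and \ref{lower} give $\liminf\alpha_+/\alpha_*\geq A(1)/A(2)=2^{(N-2)/2}$.
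\end{proof}

\end{document}
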